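# The essential norm of a Toeplitz operator on $H^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact formula for the essential norm of a Toeplitz operator with bounded symbol on the Hardy space $H^p$, $1<p<\infty$. For symbols in $C+H^\infty$, the essential norm is the value of a scalar extremal problem of Nehari type. It follows that the best constant in Shargorodsky's inequality $\|T(a)\|_e\le c\|a\|_\infty$ is the norm of the backward shift, and we find all extremal symbols. We also show that both compact approximation constants of $H^p$ equal this norm, answering a question of Karlovych and Shargorodsky.

## 1. Introduction

Let $m$ be normalized Lebesgue measure on the unit circle $\mathbb T$, and put $H^p_0=\{f\in H^p:f(0)=0\}$. Let $P$ be the Riesz projection, and let $T(a)f=P(af)$ be the Toeplitz operator on $H^p$, $1<p<\infty$, with symbol $a\in L^\infty$.

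The essential norm $\|A\|_e$ is the distance from $A$ to the compact operators. The Hausdorff measure of noncompactness $\|A\|_\chi$ is the infimum of those $\rho$ for which the image of the unit ball is covered by finitely many balls of radius $\rho$. One always has $\|A\|_\chi\le\|A\|_e$. For $1\le p\le\infty$, let
$$b_p=\sup\{\|f-f(0)\|_p: f\in H^p,\ \|f\|_p\le1\}$$
be the norm of the backward shift $T(\bar z)$.

### Previous results

Böttcher, Krupnik and Silbermann [BKS] asked whether $\|T(a)\|_e=\|a\|_\infty$ for continuous $a$. Shargorodsky [S] disproved this for $p\ne2$ by showing that $\|T(\bar z)\|_e=\|T(\bar z)\|_\chi=b_p>1$. The best general bounds we know of are
$$\|a\|_\infty\le\|T(a)\|_e\le\min\Big\{2^{|1-2/p|},\frac1{\sin(\pi/p)}\Big\}\|a\|_\infty,\qquad a\in C+H^\infty. \tag{1}$$
The first constant is due to Shargorodsky [S], and the second comes from Hollenbeck and Verbitsky [HV]; see also [KS2].

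The proof in [S] uses two approximation constants of a Banach space $X$.

* $M(X)$ is the infimum of those $M$ such that, for every finite $F\subset X$ and $\varepsilon>0$, some compact $K$ on $X$ satisfies $\|I-K\|\le M$ and $\|x-Kx\|<\varepsilon$ for $x\in F$.
* $M^*(X)$ is defined in the same way, with finite $F\subset X^*$ and the condition $\|x^*-K^*x^*\|<\varepsilon$ for $x^*\in F$.

It is shown in [S] that $M(H^p),M^*(H^p)\le2^{|1-2/p|}$. Karlovych and Shargorodsky [KS1, §5.3] ask for the exact values, and in particular whether $M(H^p)=b_p$. The corresponding identity for $L^p$ is proved in [SS].

Besides $b_2=1$, the known values of $b_p$ are $b_\infty=2$ (Ferguson [Fe]), $b_1=2/\sqrt3$ (Brevig and Seip [BS]) and $b_4=\big(\frac{1+\sqrt5}2\big)^{1/4}$ (Bampouras and Llinares [BL]). The extremal functions for general $p$ are described in [ABL].

### New results

For $\alpha,\beta\in\mathbb C$ and $1\le p<\infty$, define
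$$N_p(\alpha,\beta)=\sup\big\{\|\alpha f(0)+\beta(f-f(0))\|_p: f\in H^p,\ \|f\|_p\le1\big\}.$$
This is a norm on $\mathbb C^2$ with $N_p(1,0)=N_p(1,1)=1$ and $N_p(0,1)=b_p$. It satisfies
$$N_p(\bar\alpha,\bar\beta)=N_p(\alpha,\beta),\qquad \max\{|\alpha|,|\beta|\}\le N_p(\alpha,\beta)\le|\beta|+|\alpha-\beta|. \tag{2}$$
For $a\in L^\infty$ and $1<p<\infty$, put
$$\nu_p(a)=\inf_{\varphi\in H^\infty}\ \operatorname*{ess\,sup}_{z\in\mathbb T}N_p(\varphi(z),a(z)),\qquad \mu_p(a)=\lim_{n\to\infty}\|T(z^na)\|.$$
The limit exists because $\|T(z^na)\|$ is the norm of the restriction of $T(a)$ to $z^nH^p$.

**Theorem A (exact formula).** *Let $1<p<\infty$. For every $a\in L^\infty$,*
$$\|T(a)\|_e=\|T(a)\|_\chi=\max\{\nu_p(a),\mu_p(a)\}.$$
*For every $a\in C+H^\infty$,*
$$\|T(a)\|_e=\min_{\varphi\in H^\infty}\ \operatorname*{ess\,sup}_{z\in\mathbb T}N_p(\varphi(z),a(z)). \tag{3}$$

**Theorem B (sharp constant and extremal symbols).** *Let $1<p<\infty$, $p\neq2$, and $a\in C+H^\infty$. Then*
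$$\|T(a)\|_e\le b_p\|a\|_\infty,$$
*with equality if and only if $\operatorname{dist}(a,H^\infty)=\|a\|_\infty$. For continuous $a\ne0$, equality holds if and only if $|a|$ is constant and $a$ has negative winding number.*

In particular, $\|T(\bar z^n)\|_e=b_p$ for all $n\ge1$. The constant $b_p$ is strictly smaller than the constant in (1) for every $p\ne2$ (see §7). For $p=4$ it is $1.1278\ldots$ in place of $1.4142\ldots$.

The next theorem concerns the equality proposed in [BKS].

**Theorem C.** *Let $1<p<\infty$, $p\ne2$. There are constants $c_p>0$ and $s_p\in[0,1)$ such that the following hold for $a\in C+H^\infty$.*

1. *If $a\ge0$, then $\|T(a)\|_e=\|a\|_\infty$.*
2. *If $|a|=1$ a.e., then $1+c_p\operatorname{dist}(a,H^\infty)\le\|T(a)\|_e\le1+\operatorname{dist}(a,H^\infty)$.*
3. *If $a\in C^1$ is real and $\max a=\|a\|_\infty=1$, then $\|T(a)\|_e=1$ if and only if $\min a\ge-s_p$. In particular, $\|T(z+\bar z)\|_e>2$.*

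**Theorem D (approximation constants).** *We have $M(H^p)=b_p$ for $1\le p<\infty$, and $M^*(H^p)=b_p$ for $1<p<\infty$. In particular,*
$$M(H^1)=\frac2{\sqrt3},\qquad M(H^4)=M^*(H^4)=\Big(\frac{1+\sqrt5}2\Big)^{1/4}.$$

In §7 we compute $N_4$ and $s_4$ explicitly. We do not obtain a closed form for $b_p$ for general $p$, nor do we evaluate $\mu_p(a)$ for general discontinuous symbols.

Two ideas are borrowed. Averaging widely separated approximations of the identity (§2) is familiar from the theory of $M$-ideals; see [KW]. The test functions in §4 extend the substitution $z\mapsto z^n$ used in [S]. Standard facts on Hardy spaces can be found in [G].

## 2. Construction of compact operators

In this section $1\le p<\infty$. Call a sequence in $H^p$ *null* if it is bounded and tends to $0$ locally uniformly in the disc. For a bounded sequence this means that each Taylor coefficient tends to $0$. For $p>1$ it is the same as weak convergence to $0$.

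**Lemma 1.** *Let $\alpha,\beta\in L^\infty$ satisfy $N_p(\alpha(z),\beta(z))\le\lambda$ a.e. If $u\in H^p$ and $(g_n)$ is null, then*
$$\limsup_{n\to\infty}\big(\|\alpha u+\beta g_n\|_p-\lambda\|u+g_n\|_p\big)\le0. \tag{4}$$

*Proof.* Put $\Theta_n=|\alpha u+\beta g_n|^p-\lambda^p|u+g_n|^p$. All the norms involved are bounded, so (4) is equivalent to $\limsup\int\Theta_n\,dm\le0$.

Suppose first that $\alpha,\beta$ are constants. Let $\omega_w$ be harmonic measure at a point $w$ of the disc, and let $\sigma$ be a disc automorphism with $\sigma(0)=w$. Applying the definition of $N_p$ to $c+g_n\circ\sigma-g_n(w)$, where $c\in\mathbb C$, gives
$$\int|\alpha c+\beta(g_n(\zeta)-g_n(w))|^p\,d\omega_w(\zeta)\le\lambda^p\int|c+g_n(\zeta)-g_n(w)|^p\,d\omega_w(\zeta).$$
Take $w=r\xi$ and $c=u(\xi)$, and integrate over $\xi\in\mathbb T$. Both marginals of $d\rho_r=d\omega_{r\xi}(\zeta)\,dm(\xi)$ equal $m$. The triangle inequality in $L^p(\rho_r)$ therefore yields
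$$\|\alpha u+\beta g_n\|_p-\lambda\|u+g_n\|_p\le(|\alpha|+\lambda)\|u(\xi)-u(\zeta)\|_{L^p(\rho_r)}+(|\beta|+\lambda)\max_{|w|=r}|g_n(w)|.$$
The last term tends to $0$ as $n\to\infty$. The preceding term tends to $0$ as $r\to1$, by continuity of translations in $L^p$. This proves (4) for constants.

Keep $\alpha,\beta$ constant, and let $E\subset\mathbb T$ be measurable. For $\eta>0$, take an outer function $h$ with $|h|^p=1$ on $E$ and $|h|^p=\eta$ off $E$. Applying the case just proved to $hu$ and $(hg_n)$ gives $\limsup\int|h|^p\Theta_n\,dm\le0$. Since $(\Theta_n)$ is bounded in $L^1$, letting $\eta\to0$ gives
$$\limsup_{n\to\infty}\int_E\Theta_n\,dm\le0.$$
Summing over a finite partition proves (4) for simple functions $(\alpha,\beta)$. A general pair is a uniform limit of simple functions with values in the compact set $\{N_p\le\lambda\}$, and (4) passes to this limit. ∎

Let $D_r$, $0\le r<1$, denote convolution with the Poisson kernel. On $H^p$ it is the compact contraction $D_rf(z)=f(rz)$.

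**Lemma 2.** *Let $0\le r_1<\dots<r_{L+1}<1$ and $\Delta_j=D_{r_{j+1}}-D_{r_j}$. Then*
$$\frac1L\sum_{j=1}^L\|\Delta_jf\|_p\le4L^{-1/(2p)}\|f\|_p,\qquad f\in H^p.$$

*Proof.* Consider the map $u\mapsto(\Delta_ju)_{j\le L}$ from $L^s(\mathbb T)$ to $L^s(\mathbb T\times\{1,\dots,L\})$, with counting measure on the second factor. For $s=2$ its norm is at most $1$, since $\sum_j(r_{j+1}^{|k|}-r_j^{|k|})^2\le1$ for each $k\in\mathbb Z$. For $s=\infty$ its norm is at most $2$. The Riesz–Thorin theorem and Hölder's inequality give
$$\frac1L\sum_j\|\Delta_ju\|_{2p}\le2L^{-1/(2p)}\|u\|_{2p}.$$
If $\|f\|_p=1$, write $f=uv$ with unit vectors $u,v\in H^{2p}$. Then $D_rf=(D_ru)(D_rv)$, so $\|\Delta_jf\|_p\le\|\Delta_ju\|_{2p}+\|\Delta_jv\|_{2p}$. ∎

**Proposition 3.** *Let $S,A$ be bounded operators on $H^p$, and let $\lambda\ge0$. Suppose that*
$$\limsup_{n\to\infty}\big(\|Su+Ag_n\|_p-\lambda\|u+g_n\|_p\big)\le0 \tag{5}$$
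*for all $u\in H^p$ and all null sequences $(g_n)$. Then for every $\varepsilon>0$ and $r_1\in(0,1)$ there is a finite convex combination $Q$ of operators $D_r$, $r_1\le r<1$, such that*
$$\|SQ+A(I-Q)\|\le\lambda+2\varepsilon.$$

*Proof.* We claim that for each $r<1$ there is $s\in(r,1)$ such that
$$\|SD_rf+A(I-D_s)f\|_p\le\lambda\|D_rf+(I-D_s)f\|_p+\varepsilon\quad\text{whenever }\|f\|_p\le1. \tag{6}$$
Otherwise (6) fails for some $s_n\to1$ and some $f_n$ in the unit ball. Along a subsequence, $D_rf_n$ converges in norm to some $u$. The sequence $g_n=(I-D_{s_n})f_n$ is null, since it is bounded and its $k$th coefficient has modulus at most $1-s_n^k$. This contradicts (5).

Choose $r_1<r_2<\cdots$ so that (6) holds for each pair $(r,s)=(r_j,r_{j+1})$. For $\|f\|_p\le1$ we obtain
$$\begin{aligned}\|SD_{r_j}f+A(I-D_{r_j})f\|_p&\le\lambda\|f-\Delta_jf\|_p+\varepsilon+\|A\Delta_jf\|_p\\&\le\lambda+\varepsilon+(\lambda+\|A\|)\|\Delta_jf\|_p.\end{aligned}$$
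Average over $j\le L$ and apply Lemma 2. For large $L$, the operator $Q=L^{-1}\sum_{j=1}^LD_{r_j}$ has the required property. ∎

## 3. The upper bound

In §§3–5 we assume $1<p<\infty$. Call a bounded sequence $(x_n)$ in $L^p$ *regular* if $(|x_n|^p)$ is uniformly integrable. Call it *concentrating* if $x_n\to0$ in measure. Concentrating sequences tend to $0$ weakly. We need three standard facts.

**(a)** *Both classes are linear spaces, stable under $P$ and under multiplication by a function in $L^\infty$.*

Indeed, fix $s\in(1,p)$. A bounded sequence in $L^p$ is concentrating exactly when it tends to $0$ in $L^s$. It is regular exactly when, for every $\varepsilon>0$, it is the sum of a sequence bounded in $L^{2p}$ and a sequence with $L^p$ norms at most $\varepsilon$. The operators in question are bounded on $L^s$, $L^p$ and $L^{2p}$.

**(b)** *If $(x_n)$ is regular and $(y_n)$ is concentrating, then $\|x_n+y_n\|_p^p=\|x_n\|_p^p+\|y_n\|_p^p+o(1)$.*

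To see this, choose sets $E_n$ with $m(E_n)\to0$ and $\|y_n1_{\mathbb T\setminus E_n}\|_\infty\to0$. Then $\|x_n1_{E_n}\|_p\to0$. So $x_n$ and $y_n$ have disjoint supports up to errors that tend to $0$ in $L^p$.

**(c)** (Kadec–Pełczyński splitting [KP].) *Every bounded sequence $(g_n)$ in $L^p$ has a subsequence that is the sum of a regular sequence and a concentrating sequence.*

For the proof, pass to a subsequence such that $\tau_k=\lim_n\int_{|g_n|\le k}|g_n|^p\,dm$ exists for every $k\in\mathbb N$, and such that the $n$th integral is within $1/n$ of $\tau_k$ for all $k\le n$. The numbers $\tau_k$ increase to a finite limit $\tau$. Put $x_n=g_n1_{\{|g_n|\le n\}}$. Then $\int_{|x_n|>k}|x_n|^p\,dm\le\tau-\tau_k+2/k$ for all $n$, and $g_n-x_n\to0$ in measure.

For $a\in L^\infty$, let $\kappa(a)$ be the supremum of $\limsup\|T(a)y_n\|_p$ over all concentrating sequences in the unit ball of $H^p$. By passing to subsequences and normalizing, we see that every concentrating sequence in $H^p$ satisfies
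$$\|T(a)y_n\|_p\le\kappa(a)\|y_n\|_p+o(1). \tag{7}$$

**Proposition 4.** *For $a\in L^\infty$, we have $\|T(a)\|_e\le\max\{\nu_p(a),\kappa(a)\}$.*

*Proof.* Let $\varphi\in H^\infty$ and $\lambda\ge\kappa(a)$ satisfy $N_p(\varphi,a)\le\lambda$ a.e. We verify (5) for $S=T(\varphi)$ and $A=T(a)$. This suffices by Proposition 3, because $SQ+A(I-Q)$ is a compact perturbation of $A$.

Fix $u\in H^p$ and a null sequence $(g_n)$, and pass to a subsequence along which the upper limit in (5) is a limit. Apply (c), then $P$, then (a). We may thus assume that $g_n=x_n+y_n$, where $(x_n)\subset H^p$ is regular and $(y_n)\subset H^p$ is concentrating. Both sequences are null.

We claim that
$$\|T(a)x_n-ax_n\|_p\to0. \tag{8}$$
Let $a_k$ be the Fejér means of $a$. They are uniformly bounded and converge to $a$ in measure. By regularity, $\sup_n\|(a-a_k)x_n\|_p\to0$ as $k\to\infty$. For fixed $k$, the operator $f\mapsto(I-P)(a_kf)$ has finite rank on $H^p$, so $\|(I-P)(a_kx_n)\|_p\to0$ as $n\to\infty$. This proves (8).

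The sequence $(T(a)y_n)$ is concentrating by (a). Using (8), (b), Lemma 1 and (7), we get
$$\begin{aligned}\|\varphi u+T(a)g_n\|_p^p&=\|\varphi u+ax_n\|_p^p+\|T(a)y_n\|_p^p+o(1)\\&\le\lambda^p\big(\|u+x_n\|_p^p+\|y_n\|_p^p\big)+o(1)\\&=\lambda^p\|u+g_n\|_p^p+o(1).\end{aligned}$$
This is (5). ∎

## 4. The lower bound and the proof of Theorem A

Fix polynomials $q_1=0,q_2,q_3,\dots$ that form a dense subset of $H^p_0$. For $\alpha,\beta\in\mathbb C$, put
$$\Psi_k(\alpha,\beta)=\int|\alpha+\beta q_k(\zeta)|^p\,dm(\zeta).$$
Functions that do not vanish at $0$ are dense in $H^p$. Hence
$$N_p(\alpha,\beta)\le\lambda\iff\Psi_k(\alpha,\beta)\le\lambda^p\Psi_k(1,1)\ \text{ for all }k. \tag{9}$$

**Lemma 5.** *Let $a\in L^\infty$, let $h$ be invertible in $H^\infty$, and let $E_1,\dots,E_L$ be a measurable partition of $\mathbb T$. There are $f_n\in H^p$ such that*
$$\|f_n\|_p^p\to\sum_{k=1}^L\Psi_k(1,1)\int_{E_k}|h|^p\,dm$$
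*and, for every $v\in H^p$,*
$$\|T(a)f_n-v\|_p^p\to\sum_{k=1}^L\int_{E_k}|h|^p\,\Psi_k(\varphi_v,a)\,dm,\qquad\text{where }\ \varphi_v=\frac{T(a)h-v}{h}\in H^p.$$

*Proof.* If $F(z,\zeta)=\sum_{j=0}^dF_j(z)\zeta^j$ with $F_j\in L^p$, then
$$\int|F(z,z^n)|^p\,dm(z)\to\iint|F(z,\zeta)|^p\,dm(z)\,dm(\zeta). \tag{10}$$
Indeed, $\int\Phi(z,z^n)\,dm\to\iint\Phi$ for every character $\Phi$ of $\mathbb T^2$, and hence for every continuous $\Phi$. This gives (10) for continuous $F_j$. Approximating the $F_j$ in $L^p$ gives the general case.

Put $G_n(z)=h(z)\sum_k1_{E_k}(z)q_k(z^n)$ and $f_n=h+PG_n$. For every $F\in L^p$ we have $\|(I-P)(z^nF)\|_p\to0$, by density of trigonometric polynomials. Since $q_k(0)=0$, both $(I-P)G_n$ and $(I-P)(aG_n)$ tend to $0$ in $L^p$. Therefore, in $L^p$,
$$f_n=h+G_n+o(1),\qquad T(a)f_n-v=h\varphi_v+aG_n+o(1).$$
Now apply (10). ∎

We use the following form of Lyapunov's convexity theorem, due to Dvoretzky, Wald and Wolfowitz [DWW]. *Given finitely many finite nonatomic measures $\sigma_i$ and measurable functions $\theta_1,\dots,\theta_L\ge0$ with sum $1$, there is a measurable partition $E_1,\dots,E_L$ such that $\sigma_i(E_k)=\int\theta_k\,d\sigma_i$ for all $i,k$.*

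**Proposition 6.** *For every $a\in L^\infty$ there is $\varphi\in H^\infty$ with $N_p(\varphi,a)\le\|T(a)\|_\chi$ a.e.*

*Proof.* Let $\lambda=\|T(a)\|_\chi$. For $\varphi\in H^p$, define the real integrable function
$$F_k(\varphi)(z)=\Psi_k(\varphi(z),a(z))-\lambda^p\Psi_k(1,1).$$
It is pointwise convex in $\varphi$ and is bounded below by $-\lambda^p\Psi_k(1,1)$. We claim that for each $L$,
$$\inf_{\varphi\in H^p}\sum_{k=1}^L\int F_k(\varphi)_+\,dm=0. \tag{11}$$

Suppose not. Then the convex set
$$\mathcal C=\{(t_k)\in L^1(\mathbb T;\mathbb R)^L:\ \text{there is }\varphi\in H^p\text{ with }t_k\ge F_k(\varphi)\text{ for all }k\le L\}$$
has positive distance from $0$. By the Hahn–Banach theorem, there are real $w_k\in L^\infty$ and $\delta>0$ with $\sum_k\int w_kt_k\,dm\ge\delta$ on $\mathcal C$. The set $\mathcal C$ is stable under addition of nonnegative functions, so $w_k\ge0$. In particular,
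$$\sum_k\int w_kF_k(\varphi)\,dm\ge\delta\qquad\text{for all }\varphi\in H^p.$$
Since the $F_k$ are bounded below, we may add a small positive constant to every $w_k$ at the cost of halving $\delta$. After rescaling the $w_k$ and $\delta$, we have
$$\sum_k\Psi_k(1,1)\int w_k\,dm=1,\qquad\sum_k\int w_k\Psi_k(\varphi,a)\,dm\ge\lambda^p+\delta\quad\text{for all }\varphi\in H^p. \tag{12}$$

The function $w=\sum_kw_k$ is bounded above and bounded away from $0$. So the outer function $h$ with $|h|^p=w$ is invertible in $H^\infty$.

Let $v_1,\dots,v_J\in H^p$ be arbitrary. Apply the Dvoretzky–Wald–Wolfowitz theorem to $\theta_k=w_k/w$ and to the measures $w\,dm$ and $w\,\Psi_l(\varphi_{v_j},a)\,dm$, where $l\le L$ and $j\le J$. For the resulting partition, Lemma 5 and (12) give
$$\|f_n\|_p\to1,\qquad\lim_n\|T(a)f_n-v_j\|_p^p\ge\lambda^p+\delta\quad(j=1,\dots,J).$$
Hence no finite family of balls of radius $(\lambda^p+\delta/2)^{1/p}$ covers the image of the unit ball. This contradicts the definition of $\lambda$ and proves (11).

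Choose $\varphi^{(L)}\in H^p$ for which the sum in (11) is at most $1/L$. Since $F_1(\varphi)=|\varphi|^p-\lambda^p$, this sequence is bounded. Let $\varphi\in H^p$ be the weak limit of a subsequence. Each functional $\int F_k(\cdot)_+\,dm$ is convex and norm continuous, hence weakly lower semicontinuous. It follows that $F_k(\varphi)\le0$ a.e. for every $k$. By (9), $N_p(\varphi,a)\le\lambda$ a.e. By (2), $|\varphi|\le\lambda$ a.e., so $\varphi\in H^\infty$. ∎

**Proof of Theorem A.** Let $(y_n)$ be a concentrating sequence in the unit ball of $H^p$. By (a) and (b), for each fixed $v\in H^p$,
$$\|T(a)y_n-v\|_p^p=\|T(a)y_n\|_p^p+\|v\|_p^p+o(1).$$
Applying this to the centres of a finite cover gives $\kappa(a)\le\|T(a)\|_\chi$. Propositions 4 and 6 now give
$$\max\{\nu_p(a),\kappa(a)\}\le\|T(a)\|_\chi\le\|T(a)\|_e\le\max\{\nu_p(a),\kappa(a)\}.$$

To replace $\kappa$ by $\mu_p$, it suffices to show that $\kappa(a)\le\mu_p(a)\le\|T(a)\|_e$. The Taylor coefficients of $y_n$ tend to $0$, so $\operatorname{dist}(y_n,z^kH^p)\to0$ for each $k$. Hence $\kappa(a)\le\|T(z^ka)\|$ for all $k$, which gives the first inequality. Any sequence of unit vectors $f_n\in z^nH^p$ is weakly null. Thus $\|K|_{z^nH^p}\|\to0$ for compact $K$, which gives the second.

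Finally, let $a\in C+H^\infty$. It can be approximated uniformly by functions $a'$ such that $z^na'\in H^\infty$ for all large $n$. Then $\mu_p(a)\le\|a'\|_\infty+\|P\|\,\|a-a'\|_\infty$. Hence $\mu_p(a)\le\|a\|_\infty\le\nu_p(a)$, and so $\|T(a)\|_e=\nu_p(a)$. The infimum is attained by Proposition 6. ∎

## 5. Proofs of Theorems B and C

In this section $p\ne2$.

**Lemma 7.** *There is $c_p>0$ such that $N_p(\alpha,\beta)\ge|\beta|+c_p|\alpha-\beta|$ for all $\alpha,\beta$. In particular, $b_p>1$.*

*Proof.* For $f\ne0$ in $H^p$, put $J(f)=\|f\|_p^{-p}\int|f|^{p-2}\bar f\,dm$. Integrating $\beta f+(\alpha-\beta)f(0)$ against $|f|^{p-2}\bar f$ and using Hölder's inequality gives
$$N_p(\alpha,\beta)\ge|\beta+(\alpha-\beta)f(0)J(f)|.$$
For $g=z(1+\delta z)$ we have $\int|g|^{p-2}\bar g\,dm=\frac{p-2}2\delta+O(\delta^2)$. Fix a small $\delta>0$ such that $J(g)\neq0$. Then fix $\varepsilon>0$ such that $|J(g+\varepsilon\omega)-J(g)|\le|J(g)|/2$ for all $\omega\in\mathbb T$.

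Given $\alpha,\beta$, choose $\omega\in\mathbb T$ with
$$|\beta+(\alpha-\beta)\varepsilon\omega J(g)|=|\beta|+\varepsilon|J(g)||\alpha-\beta|.$$
Taking $f=g+\varepsilon\omega$ proves the lemma with $c_p=\varepsilon|J(g)|/2$. ∎

**Proof of Theorem C.** The set $\{x\in\mathbb R:N_p(1,x)\le1\}$ is a closed subinterval of $[-1,1]$ containing $0$ and $1$. By Lemma 7 it does not contain $-1$. Define $s_p$ by writing this interval as $[-s_p,1]$.

Taking the constant function $\varphi=\|a\|_\infty$ in (3) proves part 1 and the "if" statement in part 3. Part 2 follows from (3), (2) and Lemma 7.

For the remaining implication, suppose $\|T(a)\|_e=1$, and rotate so that $a(1)=1$. By (3), there is $\varphi\in H^\infty$ with $N_p(\varphi,a)\le1$ a.e. Then $|\varphi|\le1$ and $c_p|\varphi-a|\le1-|a|$. Hence, for almost every $\theta$,
$$|1-\varphi(e^{i\theta})|\le(1+c_p^{-1})(1-a(e^{i\theta})).$$
The right side is $o(|\theta|)$ as $\theta\to0$. Therefore $t^{-1}m\{|1-\varphi|<t\}\to\infty$ as $t\to0$.

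If $\varphi\not\equiv1$, then $1/(1-\varphi)$ is analytic with positive real part in the disc. By Kolmogorov's theorem its boundary function is in weak $L^1$, which is a contradiction. Thus $\varphi\equiv1$, and $a$ takes its values in $[-s_p,1]$. ∎

To identify the extremal symbols, we study $n(t)=N_p(t,1)$ near $t=0$. Write $b=b_p=n(0)$.

**Lemma 8.** (i) *For all $t\in\mathbb C$, $n(t)\ge b-(\operatorname{Re}t)_+$.*

(ii) *If $\Omega\subset\{\operatorname{Re}t>0\}$ is compact, then $\max_{t\in\Omega}n(\varepsilon t)<b$ for all sufficiently small $\varepsilon>0$.*

*Proof.* (i) The function $n$ is convex and $1$-Lipschitz, and $n(\bar t)=n(t)$. Thus $n(t)\ge n(\operatorname{Re}t)$. For $x\ge0$ we have $n(x)\ge b-x$. For $x\le0$, convexity and $n(1)<n(0)$ give $n(x)\ge b$.

(ii) Define
$$W(t)=\sup_{g\in H^p_0}\big(\|t+g\|_p^p-b^p\|1+g\|_p^p\big)=\sup_k\big(\Psi_k(t,1)-b^p\Psi_k(1,1)\big).$$
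We have $b>1$ and
$$\|t+g\|_p\le\|1+g\|_p+|t-1|, \tag{13}$$
so $W$ is finite. It is convex, and hence locally Lipschitz. Also $W(\bar t)=W(t)$ and $W(1)=1-b^p<0$.

Suppose $n(t)\ge b$. Choose $g_j\in H^p_0$ with $\|t+g_j\|_p/\|1+g_j\|_p\to n(t)$. Since $n(t)>1$, inequality (13) shows that $\|1+g_j\|_p$ is bounded. It follows that $W(t)\ge0$. Clearly $W(0)\le0$, so
$$W(0)=0,\qquad\text{and}\qquad W(t)<0\implies n(t)<b. \tag{14}$$

We next show that $W$ is differentiable at $0$. The directional derivative $V(t)=\lim_{\varepsilon\downarrow0}W(\varepsilon t)/\varepsilon$ is sublinear, and the convergence is uniform on compact sets.

Apply Lemma 5 with $a=\bar z$, $v=0$ and $h=1+\varepsilon z$, where $0<\varepsilon<1$. Then $\varphi_v=\varepsilon/h$, and $\Psi_k(\varphi_v,\bar z)=\Psi_k(t_\varepsilon,1)$ with $t_\varepsilon(z)=\varepsilon z/(1+\varepsilon z)$. Since $\|T(\bar z)\|=b$, every measurable partition satisfies
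$$\sum_{k=1}^L\int_{E_k}|h|^p\big(\Psi_k(t_\varepsilon,1)-b^p\Psi_k(1,1)\big)\,dm\le0.$$
Choose the partition so that, on $E_k$, the $k$th bracket is the largest of the $L$ brackets. Letting $L\to\infty$ and using monotone convergence, we get
$$\int|1+\varepsilon z|^p\,W(t_\varepsilon(z))\,dm(z)\le0.$$
Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\int V\,dm\le0$.

On the other hand, $V(z)+V(-z)$ is continuous and nonnegative, so it must vanish identically. An odd sublinear function is real linear. Since $V(\bar t)=V(t)$ and $V(1)\le W(1)<0$, we conclude that $V(t)=-\gamma\operatorname{Re}t$ for some $\gamma>0$. Thus $W(\varepsilon t)<0$ for all $t\in\Omega$ when $\varepsilon$ is small, and (14) completes the proof. ∎

**Proof of Theorem B.** The inequality follows by taking $\varphi=0$ in (3). For the equality statement, normalize $\|a\|_\infty=1$. We show that each of the conditions $\nu_p(a)<b$ and $\operatorname{dist}(a,H^\infty)<1$ is equivalent to the following one:

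$(*)$ *There are $\varphi\in H^\infty$ and $\delta\in(0,1)$ such that $\operatorname{Re}(\varphi/a)\ge\delta$ a.e. on $A_\delta=\{|a|\ge1-\delta\}$.*

Suppose that $N_p(\varphi,a)\le\lambda<b$ a.e. Choose $\delta\in(0,1)$ with $\lambda/(1-\delta)\le b-\delta$. Then $n(\varphi/a)\le b-\delta$ on $A_\delta$, and Lemma 8(i) gives $(*)$.

Suppose that $\|a-\varphi\|_\infty=d<1$, and put $\delta=(1-d)/2$. On $A_\delta$ we have $|1-\varphi/a|\le2d/(1+d)$. Hence $\operatorname{Re}(\varphi/a)\ge(1-d)/(1+d)\ge\delta$, which is $(*)$.

Conversely, assume $(*)$. On $A_\delta$, the values of $\varphi/a$ lie a.e. in a compact set $\Omega\subset\{\operatorname{Re}t>0\}$. For small $\varepsilon>0$ we therefore have, a.e. on $A_\delta$,
$$N_p(\varepsilon\varphi,a)\le\max_{t\in\Omega}n(\varepsilon t)<b,\qquad|a-\varepsilon\varphi|\le\max_{t\in\Omega}|1-\varepsilon t|<1,$$
where the first strict inequality is Lemma 8(ii). Off $A_\delta$, again for small $\varepsilon$,
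$$N_p(\varepsilon\varphi,a)\le\varepsilon\|\varphi\|_\infty+b(1-\delta)<b,\qquad|a-\varepsilon\varphi|\le\varepsilon\|\varphi\|_\infty+1-\delta<1.$$
Thus $\nu_p(a)<b$ and $\operatorname{dist}(a,H^\infty)<1$.

For continuous $a$, Poisson means show that $\operatorname{dist}(a,H^\infty)$ equals the distance from $a$ to the analytic polynomials. Poreda's theorem [Po] states that, for $a\ne0$, this distance equals $\|a\|_\infty$ exactly when $a$ has constant modulus and negative winding number. ∎

## 6. Proof of Theorem D

*Upper bounds.* Let $1\le p<\infty$. Lemma 1 with $(\alpha,\beta)=(0,1)$ gives (5) for $S=0$, $A=I$ and $\lambda=b_p$. By Proposition 3, there are finite convex combinations $Q_j$ of the operators $D_r$, $r\ge1-1/j$, with
$$\|I-Q_j\|\le b_p+1/j.$$
These operators are compact and converge strongly to $I$. Hence $M(H^p)\le b_p$.

If $p>1$, every functional $\ell$ on $H^p$ has the form $\ell(f)=\int f\psi\,dm$ with $\psi\in L^{p'}$, where $p'=p/(p-1)$. By symmetry of the Poisson kernel, $\|\ell-Q_j^*\ell\|\le\|\psi-Q_j\psi\|_{p'}\to0$. Hence $M^*(H^p)\le b_p$.

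*Lower bound for $M$.* Let $K$ be compact with $\|1-K1\|_p<\varepsilon$. Take a unit vector $f\in H^p$, and put $g_n(z)=f(z^n)-f(0)$. Then $\|f(0)+g_n\|_p=1$ and $\|g_n\|_p=\|f-f(0)\|_p$. Moreover, $g_n\to0$ weakly, also when $p=1$. For polynomials $f$ this is the Riemann–Lebesgue lemma, and the general case follows by approximation. Therefore
$$\|I-K\|\ge\limsup_n\|f(0)(1-K1)+g_n-Kg_n\|_p\ge\|f-f(0)\|_p-\varepsilon.$$
Hence $M(H^p)\ge b_p$.

*Lower bound for $M^*$.* Let $p>1$ and $\ell(f)=f(0)$. Let $K$ be compact with $\|\ell-K^*\ell\|<\varepsilon$. Then $|((I-K)f)(0)|\le\varepsilon\|f\|_p$ for all $f$. By [S, Theorem 5.1], $\|T(\bar z)\|_e=b_p$, so
$$b_p\le\|T(\bar z)(I-K)\|\le\|I-K\|+\varepsilon.$$
Hence $M^*(H^p)\ge b_p$. ∎

## 7. Explicit computations

### The case $p=4$

The following description of $N_4$ makes the constraint in (3) algebraic.

**Proposition 9.** *Let $\Lambda>|\beta|^4$. Then $N_4(\alpha,\beta)^4\le\Lambda$ if and only if*
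$$(\Lambda-|\alpha|^4)(\Lambda-|\beta|^4)^3\ge\Big(2\Lambda|\beta|^2|\alpha-\beta|^2-\big|\Lambda-\alpha\bar\beta|\beta|^2\big|^2\Big)_+^2.$$

*Proof.* Put
$$d=\Lambda-|\beta|^4,\qquad\sigma=\frac{\Lambda-\alpha\bar\beta|\beta|^2}{d},\qquad R=2\Lambda|\beta|^2|\alpha-\beta|^2-d^2|\sigma|^2.$$
Direct expansion gives $d^2|\sigma|^2-d(\Lambda-|\alpha\beta|^2)=\Lambda|\beta|^2|\alpha-\beta|^2$. Let $g\in H^4_0$ and $x=\|g\|_2^2$. Using $\|f\|_4^4=\|f^2\|_2^2$ and completing the square, we get
$$\begin{aligned}\Lambda\|1+g\|_4^4-\|\alpha+\beta g\|_4^4&=\Lambda-|\alpha|^4+\Lambda\|2g+g^2\|_2^2-\|2\alpha\beta g+\beta^2g^2\|_2^2\\&=\Lambda-|\alpha|^4+d\|g^2+2\sigma g\|_2^2-\frac{4\Lambda|\beta|^2|\alpha-\beta|^2}{d}\,x.\end{aligned}$$
Next,
$$\|g^2+2\sigma g\|_2^2=\|g+\sigma\|_4^4-|\sigma|^4\ge\|g+\sigma\|_2^4-|\sigma|^4=x^2+2|\sigma|^2x.$$
For each $x>0$, equality holds when $g+\sigma$ is $\sqrt{x+|\sigma|^2}$ times a suitable disc automorphism. Consequently,
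$$\inf_{g\in H_0^4}\big(\Lambda\|1+g\|_4^4-\|\alpha+\beta g\|_4^4\big)=\Lambda-|\alpha|^4+\min_{x\ge0}\Big(dx^2-\frac{2R}{d}x\Big)=\Lambda-|\alpha|^4-\frac{R_+^2}{d^3}.$$
Now use (9). ∎

For $(\alpha,\beta)=(0,1)$ and $1<\Lambda\le2$, the condition reduces to $\Lambda^2-\Lambda-1\ge0$. This recovers the value of $b_4$ found in [BL].

For $(\alpha,\beta)=(1,-s)$ with $0\le s<1$ and $\Lambda=1$, it reduces to $\sqrt2\,s(1+s)\le1+s^3$. The threshold in Theorem C is therefore
$$s_4=\tfrac12\Big(1+\sqrt2-\sqrt{2\sqrt2-1}\Big)=0.5310\ldots.$$

### Theorem B strictly improves (1) for every $p\neq2$

Clearly $b_p\le C_p$, where $C_p$ is the norm of $f\mapsto f-\int f\,dm$ on $L^p$. It is known ([Fr], [SS]; see also [S, §3]) that
$$C_p=\max_{0<x<1}\big(x^{p-1}+(1-x)^{p-1}\big)^{1/p}\big(x^{p'-1}+(1-x)^{p'-1}\big)^{1/p'},$$
and that $C_p<2^{|1-2/p|}$ for $1<p<\infty$, $p\ne2$. It remains to show that $C_p<1/\sin(\pi/p)$.

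Put $\psi=\log\cosh$. The substitution $x=e^t/(2\cosh t)$ gives
$$\log C_p=\max_{t\ge0}\Big(\tfrac1p\psi((p-1)t)+\tfrac1{p'}\psi((p'-1)t)-\psi(t)\Big).$$
Since $\cosh s\ge1+s^2/2\ge\sqrt2\,s$, the function $y\mapsto\psi(ty)+\frac12\log y$ is concave on $(0,\infty)$. Also $\frac{p-1}p+\frac{p'-1}{p'}=1$. With $\theta=1-2/p\neq0$, Jensen's inequality gives
$$\log C_p\le\frac\theta2\log\frac{1+\theta}{1-\theta}=\sum_{k\ge1}\frac{\theta^{2k}}{2k-1}\le-\log(1-\theta^2)<-\log\cos\frac{\pi\theta}2.$$
The last step uses the product formula for the cosine. Since $\cos(\pi\theta/2)=\sin(\pi/p)$, the claim follows.
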